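# Exact dynamical exponents of the Wolff algorithm for the random-site Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical dynamics of the Wolff single-cluster algorithm is determined analytically for the quenched site-diluted Ising model. Three-dimensional simulations have given $z\approx0.2$, suggesting that dilution accelerates this algorithm. We prove that the exponential autocorrelation times of the energy, the magnetization and its modulus, measured in sweeps, lie between two constant multiples of the susceptibility. Hence $z=\gamma/\nu\approx1.96$. The same exponent governs the integrated time of the energy, provided the specific heat has no power-law divergence. The upper bounds follow from a general theorem of optimal order: every zero-field Ising ferromagnet with $N$ spins relaxes in $O(N)$ Wolff flips, with an absolute constant. We also show that discarding the isolated groups of spins does not restore a small exponent. On the percolating cluster of the cubic lattice, $\min(\gamma/\nu,\zeta)\le z\le\gamma/\nu$ with an explicit $\zeta$, equal to $1.96$ at spin concentration $p=0.85$ and to $2.09$ at $p=0.8$.

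## 1. Introduction

Quenched non-magnetic impurities change the critical exponents of the three-dimensional Ising ferromagnet [1]. The random-site Ising model (RIM) is the standard setting for examining this change, and its static exponents are now known to about three digits.

The dynamical exponents are less secure, especially those of the Wolff [2] and Swendsen–Wang [3] cluster algorithms. Ivaneyko, Ilnytskyi, Berche and Holovatch [4] estimated them by Monte Carlo (MC) simulation and concluded that dilution lowers both. Our aim is to replace their Wolff estimates by exact relations to the static exponents. These relations show that, asymptotically, dilution raises the Wolff exponent far above its measured value for the pure model. No simulations are used.

Section 2 surveys earlier results, and section 3 defines the model, the observables and the algorithm. The general bound on the relaxation time is proved in section 4. Section 5 matches it with lower bounds, both for the whole sample and for its percolating cluster. The exponents are obtained and discussed in sections 6 and 7.

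## 2. Review

Table 1 collects the estimates with which we shall compare.

*MC simulations.* For the pure cubic lattice the Wolff exponent is close to $0.3$ [5,6]. Hennecke and Heyken [7] observed shorter autocorrelation times after dilution, and Ref. [4] obtained $z\approx0.2$ at $p=0.85$. A recent study of the site-diluted square and kagome lattices found the same trend [8]. It conjectures a diluted dynamical fixed point with an exponent below the pure one.

The static exponents of the RIM are $\eta=0.036(1)$ and $\alpha=-0.049(6)$ [9], so that $\gamma/\nu=2-\eta=1.964(1)$. The Metropolis exponent is $2.35(2)$ [10].

**Table 1.** Dynamical exponent of the Wolff algorithm in earlier work.

| Reference | Model | Quantity | $z$ |
|---|---|---|---|
| Wolff, 1989 [5] | pure, 3d | energy, integrated | 0.28(2) |
| Coddington, Baillie, 1992 [6] | pure, 3d | energy, integrated | 0.33(1) |
| Ivaneyko et al., 2006 [4] | site-diluted, 3d | energy, integrated | 0.21(8) |
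| Kole et al., 2022 [11] | bond-diluted, 2d | slowest relaxation | $\ge\gamma/\nu$ |
| Vasilopoulos et al., 2026 [8] | site-diluted, square | energy, integrated | 0.193(2) |

*Lower bounds.* The Li–Sokal bound $z\ge\alpha/\nu$ for the Swendsen–Wang algorithm [12] is empty when $\alpha<0$. Ballesteros et al. [13] noticed that single-cluster updates neglect small isolated groups of spins. Kole, Barkema and Fritz [11] turned this observation into the bound $z\ge\gamma/\nu$, and found numerically that it is attained in two dimensions. The lower bounds of section 5.1 apply their idea to particular observables. That idea gives nothing once the isolated groups are discarded, which is the case treated in section 5.2.

*Upper bounds.* Guo and Jerrum [14] proved that the single-bond random-cluster dynamics of the Ising model relaxes in polynomial time. Feng, Guo and Zhang [15] improved this to $O(Nm)$ steps for $N$ spins and $m$ bonds. The bound passes to the Swendsen–Wang algorithm [16] and then, with the loss of a factor $N$, to the Wolff algorithm. On a lattice this gives $O(N^3)$ flips, whereas $O(N)$ is needed to match the lower bound. For the one-dimensional chain, see Ref. [17].

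*Methods.* The exploration in section 4 is a localization scheme in the sense of Chen and Eldan [18], close to the field dynamics of Ref. [19]. Transporting a perturbation along such a process is familiar from the Polchinski flow [20], and one step uses Lenglart's truncation argument [21]. The new ingredient is the third-moment identity (12) and its use to bound the transported perturbation.

## 3. Observables and the Wolff algorithm

Consider $N$ spins $\sigma_x=\pm1$ with Boltzmann weight

$$\exp\Big(\sum_{\{x,y\}}K_{xy}\sigma_x\sigma_y\Big),\qquad 0\le K_{xy}<\infty. \tag{1}$$

In the RIM, each site of a periodic $d$-dimensional lattice of side $L$ carries a spin independently with probability $p$. Occupied nearest neighbours have $K_{xy}=K=\beta J$, and all other couplings vanish. We write $\theta=\tanh K$. Thermal averages are denoted by $\langle\cdot\rangle$, covariances by $\langle\cdot\,;\cdot\rangle$, and disorder averages by a bar.

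### 3.1. The algorithm

Given $\sigma$, open each bond independently with probability $1-e^{-K_{xy}(1+\sigma_x\sigma_y)}$. The connected components of open bonds are called clusters, and $C_v$ denotes the cluster of $v$. The symbol $\mathbb E$ is the joint average over spins and bonds. We use two standard properties of this coupling [22]:

- Given the bonds, the clusters carry independent fair signs. Hence $\mathbb E|C_v|=\sum_y\langle\sigma_v\sigma_y\rangle$.
- Given $C_v$ and $\sigma_v$, the remaining spins and bonds form the same model on the complement of $C_v$.

A Wolff flip chooses $v$ uniformly and reverses $C_v$. Its transition operator is reversible and has the form $P=N^{-1}\sum_vP_v$. Let $\sigma^C$ be $\sigma$ reversed on $C$, and put

$$\partial_Cf=\tfrac12\big[f(\sigma)-f(\sigma^C)\big],\qquad \mathcal D(f)=\mathbb E\sum_C|C|\,(\partial_Cf)^2 .$$

Then $\langle f(1-P)f\rangle=2\mathcal D(f)/N$. The relaxation time, that is, the inverse spectral gap, is therefore

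$$\hat\tau_{\rm rel}=\frac N2\,\sup_f\frac{\operatorname{Var}f}{\mathcal D(f)} . \tag{2}$$

### 3.2. The quantities studied

We consider the energy $E=-\sum_{\langle xy\rangle}\sigma_x\sigma_y$, the magnetization $M=\sum_x\sigma_x$, and $|M|$. The susceptibility and the specific heat are normalized as

$$\chi=\langle M^2\rangle/N,\qquad c_{\rm H}=\operatorname{Var}E/N .$$

The normalized equilibrium autocorrelation function of an observable $O$ is $\rho_O(t)=\sum_i\omega_i\Lambda_i^t$. Here the $\Lambda_i$ are eigenvalues of $P$, and the weights $\omega_i>0$ sum to one. The exponential and integrated times are

$$\hat\tau_{O,\rm exp}=\frac{-1}{\ln\max_i|\Lambda_i|},\qquad
\hat\tau_{O,\rm int}=\frac12+\sum_{t\ge1}\rho_O(t)=\sum_i\frac{\omega_i}{1-\Lambda_i}-\frac12 . \tag{3}$$

A hat indicates a time counted in flips. The mean size of a flipped cluster is $\chi$, so the corresponding time in sweeps is

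$$\tau=\hat\tau\,\chi/N . \tag{4}$$

## 4. A general bound on the relaxation time

**Theorem 1.** *There is an absolute constant $A$ such that, for every model (1) and every function $f$,*

$$\operatorname{Var}f\le A\,\mathcal D(f).$$

*Equivalently, $\hat\tau_{\rm rel}\le AN/2$, or $\tau_{\rm rel}\le A\chi/2$.*

The order is optimal, since a single isolated spin forces $\hat\tau_{\rm rel}\ge N/2$. In this section, $\lesssim$ means inequality up to an absolute constant.

### 4.1. Reduction to one cluster

Fix a site $v$ and write $C=C_v$. It is enough to prove, with $A\ge1$, that

$$\operatorname{Var}\mathbb E[f\mid C,\sigma_v]\le A\,\mathbb E\big[|C|(\partial_Cf)^2\big]. \tag{5}$$

Indeed, given $C$ and $\sigma_v$, induction on $N$ bounds the conditional variance of $f$ by $A$ times the contribution of the other clusters to $\mathcal D(f)$. The law of total variance then gives the theorem.

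Split $f$ into parts that are even and odd under reversal of all spins. By symmetry, both sides of (5) are additive under this splitting. For odd $f$ we have $\mathbb E[f\mid C,\sigma_v]=\mathbb E[\partial_Cf\mid C,\sigma_v]$, so (5) follows from Jensen's inequality. From now on $f$ is even, and we may condition on $\sigma_v=1$.

### 4.2. Growing the cluster in continuous time

Represent the bond $\{x,y\}$ by an interval of length $K_{xy}$. Given $\sigma$, let it carry Poisson points of intensity $1+\sigma_x\sigma_y$. The bond is open exactly when the interval contains a point.

We grow a set $S_t$, starting from $S_0=\{v\}$, by reading these intervals. For $y\notin S_t$, let $h_t(y)$ be the total unread length joining $y$ to $S_t$. Let $\langle\cdot\rangle_t$ be the average in which the spins of $S_t$ equal $1$ and the others have weight

$$\exp\Big(\sum_{\{x,y\}\cap S_t=\emptyset}K_{xy}\sigma_x\sigma_y+\sum_{y\notin S_t}h_t(y)\sigma_y\Big).$$

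Let $w_t$ be the first site outside $S_t$, in a fixed order, with $h_t(w_t)>0$. Put $m_t=\langle\sigma_{w_t}\rangle_t\ge0$. We read the intervals joining $w_t$ to $S_t$, one after another, at speed $1/(1+m_t)$. When a point is met, $w_t$ joins $S_t$; we call this a jump. The process stops at the time $T\le2\sum K_{xy}$ at which $h_t$ vanishes. Then $S_T=C$.

Let $\mathcal F_t$ be the history up to time $t$. Reading a length $r$ at $y$ without meeting a point has likelihood $e^{-r(1+\sigma_y)}$, and meeting a point contributes the factor $1+\sigma_y$. By Bayes' formula, $\langle\cdot\rangle_t$ is the conditional law of $\sigma$ given $\mathcal F_t$. In particular, given $\mathcal F_T$, this law is invariant under reversal of all spins outside $C$.

Given $\sigma$, jumps occur at rate

$$\lambda_t=\frac{1+\sigma_{w_t}}{1+m_t},\qquad\text{where}\quad\langle\lambda_t\rangle_t=1,\quad|\lambda_t-1|\le1 .$$

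With $n_t=|S_t|$, define processes starting from zero by

$$dX_t=dn_t-dt,\qquad d\tilde X_t=dn_t-\lambda_t\,dt .$$

Then $X$ is a martingale for $\mathcal F_t$. The process $\tilde X$ is a martingale for the larger filtration $\mathcal G_t$ generated by $\mathcal F_t$ and $\sigma$.

All processes are stopped at $T$. Integrands are evaluated just before jumps, and integrals without limits run over $[0,T]$. For a fixed finite model every quantity below is bounded, so the stochastic integrals are true martingales. If $t_1<t_2<\cdots$ are the jump times and $\phi$ is $\mathcal F$-predictable, then

$$\mathbb E\int\phi_t\,dt=\mathbb E\sum_j\phi_{t_j}. \tag{6}$$

Between jumps, the field at $w_t$ decreases at speed $1/(1+m_t)$. At a jump, the law of $\sigma$ is multiplied by $\lambda_t$. Hence, for any fixed function $\varphi(\sigma)$,

$$d\langle\varphi\rangle_t=\langle\varphi;\lambda_t\rangle_t\,dX_t . \tag{7}$$

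Since $\langle f\rangle_T=\mathbb E[f\mid C]$, it follows that

$$\operatorname{Var}\mathbb E[f\mid C]=\mathbb E\int b_t^2\,dt,\qquad b_t=\langle f;\lambda_t\rangle_t . \tag{8}$$

### 4.3. A test function and its first three moments

Let $a_t$ be a bounded $\mathcal F$-predictable process. Define its response $\epsilon=\epsilon[a]$, path by path, by the Volterra equation

$$\epsilon_t=\int_0^t(a_s+\epsilon_s)\,\langle\lambda_s;\lambda_t\rangle_t\,ds .$$

The kernel is at most $1$, and it is non-negative by Griffiths' second inequality. Iteration therefore gives a unique bounded solution. It is linear in $a$, is non-negative when $a\ge0$, and satisfies $|\epsilon[a]|\le\epsilon[|a|]$.

Next put

$$g_t(\sigma)=\int_0^t(a_s+\epsilon_s)(\lambda_s-1)\,ds,\qquad Z_t=g_t-\langle g_t\rangle_t .$$

The Volterra equation says that $\epsilon_t=\langle g_t;\lambda_t\rangle_t$. Thus

$$\langle Z_t\rangle_t=0,\qquad\langle\lambda_tZ_t\rangle_t=\epsilon_t . \tag{9}$$

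By (7) and $\langle\lambda_t-1\rangle_t=0$, we have $d\langle g_t\rangle_t=\epsilon_t\,dX_t$. Consequently

$$Z=H+Y,\qquad H_t=\int_0^ta_s(\lambda_s-1)\,ds,\qquad Y_t=-\int_0^t\epsilon_s\,d\tilde X_s ,$$

where $H$ is continuous and $Y$ is a $\mathcal G$-martingale.

Given $\mathcal F_T$, the variable $Z_T$ is a linear combination of the spins outside $C$, with no constant term. It is therefore odd under their reversal.

*First moment.* Since $f$ is even, $\partial_Cf$ is the part of $f$ that is odd under reversal of the spins outside $C$. Also $\mathbb E[fY_T]=0$, because $f$ is $\mathcal G_0$-measurable. Hence

$$\mathbb E[Z_T\,\partial_Cf]=\mathbb E[Z_Tf]=\mathbb E[H_Tf]=\mathbb E\int a_tb_t\,dt . \tag{10}$$

*Second moment.* Up to a $\mathcal G$-martingale, $d(Z^2)=2Z\,dH+\lambda\epsilon^2\,dt$. Since $1/n_t$ is non-increasing, $Z_T^2/n_T\le\int n_{t-}^{-1}\,d(Z_t^2)$. Averaging with the help of (9) gives

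$$\mathbb E\frac{Z_T^2}{|C|}\le\mathbb E\int\frac{2a_t\epsilon_t+\epsilon_t^2}{n_t}\,dt . \tag{11}$$

*Third moment.* The process $Y$ has drift $\lambda\epsilon$ and jumps by $-\epsilon$ at rate $\lambda$. Up to a $\mathcal G$-martingale, therefore,

$$d(Z^3)=3Z^2\,dH+\lambda\,(3Z\epsilon^2-\epsilon^3)\,dt .$$

By (9), the last term has conditional mean $2\epsilon^3dt$. Moreover $\mathbb EZ_T^3=0$, because $Z_T$ is odd. We obtain

$$2\,\mathbb E\int\epsilon_t^3\,dt=-3\,\mathbb E\int Z_t^2\,dH_t . \tag{12}$$

For $a\ge0$ the left side has no cancellations, while the right side is at most quadratic in $\epsilon$. This is what controls the response.

### 4.4. Bounding the response

We use the Burkholder–Davis–Gundy inequality [23]: a martingale $U$ with $U_0=0$ satisfies $\|\sup_t|U_t|\|_3\lesssim\|[U]^{1/2}\|_3$. For the martingales below, the quadratic variation $[U]$ is the sum of the squared jumps.

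**Lemma 1.** *Suppose that $a\ge0$ vanishes after the $k$-th jump, where $k\ge1$. Put $\Theta=\big(\sum_j\epsilon_{t_j}^3\big)^{1/3}$, the sum running over all jumps. Then*

$$\mathbb E\,\Theta^2\lesssim k^{2/3}\,\mathbb E\int a_t^2\,dt .$$

*Proof.* Write $\Gamma_t=\big(\int_0^ta_s^2\,ds\big)^{1/2}$ and $\Gamma=\Gamma_T$.

*Step 1.* We show that

$$\big\|\sup_t|H_t|\big\|_3\lesssim\|\Gamma\|_3 . \tag{13}$$

The times at which $a_t>\Gamma_t$ contribute at most $\int a_t^2\,\Gamma_t^{-1}dt=2\Gamma$ to $|H|$. Put $a'_t=a_t\mathbf 1\{a_t\le\Gamma_t\}$. The remaining part of $H$ is $\int a'\,dX-\int a'\,d\tilde X$. Each of these two integrals is a martingale in its own filtration, with quadratic variation $R_t=\sum_{t_j\le t}(a'_{t_j})^2$. By (6),

$$\mathbb ER_T^{3/2}=\mathbb E\int\Big[\big(R_t+(a'_t)^2\big)^{3/2}-R_t^{3/2}\Big]dt\le\tfrac32\,\mathbb E\big[\Gamma^2(R_T^{1/2}+\Gamma)\big].$$

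Hölder's inequality now gives $\|R_T^{1/2}\|_3\le2\|\Gamma\|_3$, and (13) follows.

*Step 2.* Let $Q=\mathbb E\Theta^3$. By (6), $Q=\mathbb E\int\epsilon_t^3\,dt$. Let $t^*$ be the time of the $k$-th jump, or $T$ if there are fewer jumps. The process $H$ is constant after $t^*$. Expand $Z^2=(H+Y)^2$, integrate by parts, and drop the martingale terms:

$$\mathbb E\int Z^2\,dH=\mathbb E\Big[\tfrac13H^3+H^2Y+HY^2\Big]_{t=t^*}-\mathbb E\int_0^{t^*}H\,d[Y].$$

By Hölder's inequality, $[Y]_{t^*}=\sum_{j\le k}\epsilon_{t_j}^2\le k^{1/3}\Theta^2$. Hence

$$\|Y_{t^*}\|_3^2\lesssim\|[Y]_{t^*}\|_{3/2}\le k^{1/3}Q^{2/3}.$$

Combining this with (12), (13) and $2H^2|Y|\le|H|(H^2+Y^2)$, we find

$$Q\lesssim\|\Gamma\|_3^3+\|\Gamma\|_3\,k^{1/3}Q^{2/3}.$$

Since $Q$ is finite, this implies

$$\mathbb E\Theta^3\lesssim k\,\mathbb E\Gamma^3 . \tag{14}$$

*Step 3.* For $x>0$, apply (14) to $a_t\mathbf 1\{\Gamma_t<x\}$. This replaces $\Gamma$ by $\min(\Gamma,x)$ and leaves the response unchanged on the event $\{\Gamma<x\}$. By Markov's inequality,

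$$\mathbb P(\Theta>k^{1/3}x)\lesssim\mathbb P(\Gamma\ge x)+x^{-3}\,\mathbb E\min(\Gamma,x)^3 .$$

Multiply by $2x$ and integrate over $x>0$. The left side gives $k^{-2/3}\mathbb E\Theta^2$, and the right side gives $4\,\mathbb E\Gamma^2$. ∎

**Lemma 2.** *For every bounded $\mathcal F$-predictable $a$,*

$$\mathbb E\int\frac{\epsilon_t^2}{n_t}\,dt\lesssim\mathbb E\int a_t^2\,dt .$$

*Proof.* Since $|\epsilon[a]|\le\epsilon[|a|]$, we may assume $a\ge0$. Just before the $j$-th jump we have $n_t=j$. By (6), the left side therefore equals $\mathbb E\sum_j\epsilon_{t_j}^2/j$.

For $i\ge0$, put $a^{(i)}_t=a_t\mathbf 1\{2^i\le n_{t-}<2^{i+1}\}$. Let $\epsilon^{(i)}$ be its response, and let $\Theta_i$ be the corresponding quantity of Lemma 1. Then $\epsilon=\sum_i\epsilon^{(i)}$, and $\epsilon^{(i)}_{t_j}=0$ for $j<2^i$. We also have

$$\sum_{i:\,2^i\le j}(2^i/j)^{1/3}<5,\qquad\sum_{j\ge2^i}j^{-2}\le2^{1-i}.$$

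The Cauchy–Schwarz inequality in $i$, followed by Hölder's inequality in $j$, gives

$$\sum_j\frac{\epsilon_{t_j}^2}{j}\le5\sum_i2^{-i/3}\sum_{j\ge2^i}j^{-2/3}\big(\epsilon^{(i)}_{t_j}\big)^2\lesssim\sum_i2^{-2i/3}\,\Theta_i^2 .$$

Apply Lemma 1 with $k=2^{i+1}$ to each term, and use $\sum_i(a^{(i)})^2=a^2$. ∎

*Proof of Theorem 1.* By (11), the inequality $2a\epsilon\le a^2+\epsilon^2$ and Lemma 2, there is an absolute constant $A\ge1$ such that

$$\mathbb E\big[Z_T^2/|C|\big]\le A\,\mathbb E\int a_t^2\,dt .$$

Choose $a=b$ in (10) and apply the Cauchy–Schwarz inequality:

$$\Big(\mathbb E\int b_t^2\,dt\Big)^2\le A\,\Big(\mathbb E\int b_t^2\,dt\Big)\;\mathbb E\big[|C|(\partial_Cf)^2\big].$$

In view of (8), this is (5). ∎

## 5. Autocorrelation times

### 5.1. The whole sample

**Theorem 2.** *Fix $d\ge2$, $0<p<1$ and $K>0$. There are constants $c_1,c_2>0$ such that, for large $L$, the following bounds hold with disorder probability at least $1-e^{-c_1L^d}$:*

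$$c_1N\le\hat\tau_{O,\rm exp}\le c_2N,\qquad O=E,\ M,\ |M|, \tag{15}$$

$$c_1N/c_{\rm H}\le\hat\tau_{E,\rm int}+\tfrac12\le c_2N, \tag{16}$$

$$c_1N/\chi\le\hat\tau_{M,\rm int}+\tfrac12\le N/(2\chi). \tag{17}$$

*Proof.* Call a component of the occupied lattice with exactly two sites a dimer. Disjoint cubes of side $4$ are independent. Each has a fixed positive probability of enclosing an isolated spin, and likewise a dimer. Outside an event of exponentially small probability, the numbers of isolated spins and of dimers are therefore both of order $N$.

The Boltzmann measure is a product over the components of the occupied lattice, and $P_v$ acts only on the component of $v$. Each eigenvalue of $NP$ is thus a sum with one term for each component. For a component of $n$ spins this term lies in $[-n,n]$, and constant functions contribute $n$.

For an isolated spin, $P_x\sigma_x=-\sigma_x$. For a dimer $\{x,y\}$, put $q=e^{-2K}$. Direct calculation shows that $P_x+P_y$ has the eigenfunctions

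$$1,\qquad\sigma_x\sigma_y-\theta,\qquad\sigma_x+\sigma_y,\qquad\sigma_x-\sigma_y,$$

with respective eigenvalues $2$, $-2q$, $-2(1-q)$ and $0$.

*Upper bounds.* The presence of one dimer bounds the spectrum of $P$ from below, and Theorem 1 bounds it from above. On functions of mean zero,

$$-1+\frac{2\min(q,1-q)}N\le\Lambda\le1-\frac2{AN}.$$

With (3), this proves the upper bounds in (15) and (16).

For (17), let $\sigma_C$ denote the sign of a cluster. For any $f$,

$$\langle Mf\rangle^2=\Big(\mathbb E\sum_C|C|\,\sigma_C\,\partial_Cf\Big)^2\le N\,\mathcal D(f)=\frac{N^2}2\langle f(1-P)f\rangle .$$

Taking $f=(1-P)^{-1}M$ gives $\langle M(1-P)^{-1}M\rangle\le N^2/2$. Division by $\langle M^2\rangle=N\chi$ gives the claim.

*Lower bounds.* Each isolated spin gives $M$ the spectral weight $1/(N\chi)$ at the eigenvalue $1-2/N$. Each dimer gives $E$ the weight $(1-\theta^2)/(Nc_{\rm H})$ at the eigenvalue $1-2(1+q)/N$. These eigenfunctions are mutually orthogonal. Summing their contributions in (3) proves the lower bounds in (16) and (17), and their eigenvalues give the lower bound in (15) for $E$ and $M$.

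Finally, take two isolated spins $x,y$, and let $M'$ be the sum of all other spins. The function $\sigma_x\sigma_y$ has eigenvalue $1-4/N$. Its overlap with $|M|$ is

$$\langle|M|\,\sigma_x\sigma_y\rangle=\tfrac14\big\langle|M'+2|+|M'-2|-2|M'|\big\rangle .$$

The quantity averaged on the right is non-negative, and it is positive when $|M'|\le1$. The overlap is therefore non-zero, which proves (15) for $|M|$. ∎

The proof uses only a positive density of isolated spins and dimers. It applies equally to bond dilution and to other periodic lattices.

### 5.2. The percolating cluster

One might hope to recover a small exponent by simulating only the percolating cluster. We now show that dangling chains prevent this.

Let $d=3$, and let $p<1$ exceed the site percolation threshold. Delete every component of the occupied lattice with fewer than $(\ln L)^3$ sites. This is a convenient way of selecting the percolating cluster. Let $N'$ and $\hat\tau'_{\rm rel}$ refer to the remaining system, and put

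$$\chi_{\rm av}=\frac{\overline{\langle M^2\rangle}}{L^3},\qquad\zeta=\frac{3\ln\tanh K}{\ln[p(1-p)]}, \tag{18}$$

where $M$ is the magnetization of the original sample.

**Theorem 3.** *For every $K>0$ and $\delta>0$, with disorder probability tending to one as $L\to\infty$,*

$$L^{-\delta}\min\big(1,\;L^{\zeta}/\chi_{\rm av}\big)\le\hat\tau'_{\rm rel}/N'\le A/2 .$$

*Proof.* The upper bound is Theorem 1. For the lower bound, fix $\kappa>-\ln[p(1-p)]$ and a small $\delta'>0$.

*Step 1: a tightly folded chain.* For every large $\ell$ we construct a pattern of prescribed occupied and vacant sites with the following properties.

- It has diameter $O(\ell)$ and probability at least $e^{-\kappa\ell}$.
- It forces a chain of at least $\ell$ spins in which only consecutive spins are adjacent.
- All other neighbours of the chain are vacant, except for one unprescribed site $x_0$ adjacent to its first spin.
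- A coordinate plane separates $x_0$ from the pattern.

Take parallel segments of $r$ sites, one above each black square of an $s\times s$ chessboard, with $s$ even. No two segments are adjacent, and together they contain $s^2r/2$ sites. To make all their lateral neighbours vacant, it suffices to prescribe the other $(s^2/2+4s+4)r$ sites of the enclosing prism.

The segments can be joined into one chain using a number of further prescribed sites that depends only on $s$. To do so, turn the rows away from each end of the bundle, one after another, and then spread out the lines within each row. The free ends can be made arbitrarily far apart in this way, and can then be connected by mutually non-adjacent paths. One end of the resulting chain is led out beyond the rest of the pattern.

The probability of this pattern is at least $c(s)\,p^{s^2r/2}(1-p)^{(s^2/2+4s+4)r}$, with $c(s)>0$. It remains to choose $s$ large and $r=\lceil2\ell/s^2\rceil$.

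*Step 2: such a chain occurs in the remaining system.* Set $\ell=\lfloor(3-\delta')\ln L/\kappa\rfloor$. Pack the lattice with disjoint cubes of side $\lceil3(\ln L)^3\rceil$. In each cube, place the pattern in one half, with $x_0$ at the centre. The expected number $G$ of cubes in which the pattern occurs is at least of order $L^{\delta'}(\ln L)^{-9}$, so $G\to\infty$.

Call a cube good if the pattern occurs and, in addition, $x_0$ is joined to distance $(\ln L)^3$ by occupied sites within the other half. The second event is independent of the first. Its probability is at least some $c>0$, because the half-space has the same percolation threshold as the full lattice [24]. Different cubes are independent, so with probability tending to one there are at least $cG/2$ good cubes. Their chains survive the deletion.

For each cube, let $\chi_0=\sum_y\langle\sigma_{x_0}\sigma_y\rangle$, computed with all sites of its pattern vacated. If $x_0$ is vacant, set $\chi_0=0$. This quantity is independent of whether the pattern occurs. By Griffiths' inequality and translation invariance, $\overline{\chi_0}\le\chi_{\rm av}$.

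The expected number of cubes that contain the pattern and have $\chi_0>L^{\delta'}\chi_{\rm av}$ is therefore at most $GL^{-\delta'}$. With probability tending to one, some good cube has $\chi_0\le L^{\delta'}\chi_{\rm av}$.

*Step 3: a slow observable.* The products of neighbouring spins along a dangling chain have mean $\theta$. They are independent of one another and of the spins outside the chain. If $u,v$ are the last two sites of the chain found in Step 2, then

$$\mathbb E|C_u|,\ \mathbb E|C_v|\le\frac2{1-\theta}+\theta^{\ell-1}\chi_0 .$$

The function $f=\sigma_u\sigma_v$ has variance $1-\theta^2$ and satisfies $\mathcal D(f)\le\mathbb E|C_u|+\mathbb E|C_v|$. By (2),

$$\frac{\hat\tau'_{\rm rel}}{N'}\ge\frac{c'}{1+\theta^{\ell}L^{\delta'}\chi_{\rm av}}$$

with $c'=c'(K)>0$. The factor $\theta^\ell$ is of order $L^{-(3-\delta')|\ln\theta|/\kappa}$. Taking $\delta'$ small and $\kappa$ close to $-\ln[p(1-p)]$ completes the proof. ∎

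## 6. Critical exponents

Theorems 1–3 hold at every temperature and involve no scaling assumption. To express them through exponents at the critical point, we use the usual static finite-size scaling:

- (S1) The typical and the averaged susceptibility grow as $L^{\gamma/\nu+o(1)}$, with $0<\gamma/\nu<d$.
- (S2) The specific heat has no power-law divergence: $c_{\rm H}\le L^{o(1)}$ for typical samples.

Condition (S2) is needed only for $z_{E,\rm int}$. It corresponds to $\alpha\le0$, in agreement with the estimate quoted in section 2.

Define $z$ by $\tau=L^{z+o(1)}$ for typical samples. Theorem 2 and Eq. (4) give, at the critical point of every diluted system,

$$z_{E,\rm exp}=z_{|M|,\rm exp}=z_{M,\rm exp}=z_{E,\rm int}=\gamma/\nu,\qquad z_{M,\rm int}=0 . \tag{19}$$

For the exponential times more is true: the ratio $\tau_{O,\rm exp}/\chi$ stays between two positive constants. The dynamics thus adds no logarithmic factor to the static scaling. Table 2 compares (19) with the simulations.

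**Table 2.** Wolff exponents of the 3d RIM. The numerical value of $\gamma/\nu$ is $1.964(1)$ [9].

| | $z_{E,\rm int}$ | $z_{E,\rm exp}$ | $z_{\lvert M\rvert,\rm exp}$ | $z_{M,\rm int}$ | $z_{M,\rm exp}$ |
|---|---|---|---|---|---|
| Ref. [4], $L\le96$ | 0.21(8) | 0.22(12) | 0.19(6) | – | – |
| Eq. (19) | $\gamma/\nu$ | $\gamma/\nu$ | $\gamma/\nu$ | 0 | $\gamma/\nu$ |

Deleting the small components leaves a positive fraction of the spins and lowers $\langle M^2\rangle$ by at most $N(\ln L)^3$. It therefore does not change the exponent of the mean cluster size. By Theorem 3, the relaxation exponent $z'$ on the percolating cluster satisfies

$$\min(\gamma/\nu,\zeta)\le z'\le\gamma/\nu . \tag{20}$$

These bounds apply to the lower and upper growth exponents, should the two differ.

At the parameters of Ref. [4], $p=0.85$ and $K=0.26619$, Eq. (18) gives $\zeta=1.962$. The two sides of (20) then agree to two decimals. At $p=0.8$, where $K\approx0.2857$ [9], it gives $\zeta=2.09$. This exceeds the measured $\gamma/\nu$, so that $z'=\gamma/\nu$.

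It is easy to see how the simulations could miss the slow modes. A sample with $p=0.85$ and $L=96$ contains on average $8.6$ isolated spins and $0.011$ dimers. The reported mean cluster size at this $L$ is about $1.5\times10^4$ [4]. With this value, two isolated spins already force $\tau_{|M|,\rm exp}$ to be at least about $\chi/4\approx3.8\times10^3$ sweeps, whereas the fitted time is about $2$ sweeps. The fit covered only the first few sweeps, where a mode of very small weight is invisible.

Similarly, only a fraction $(1-p)^{10}\approx6\times10^{-9}$ of the bonds belongs to dimers. Their contribution to $\tau_{E,\rm int}$ reaches one sweep only for $L$ of order $10^4$ or more. The small exponents in Tables 1 and 2 for diluted systems should therefore be read as effective exponents for the sizes simulated.

Two further consequences follow. First, the inequality $z^{\rm W}_{E,\rm int}<z^{\rm SW}_{E,\rm int}$, reported for the RIM in Ref. [4], is asymptotically reversed unless the Swendsen–Wang exponent is some five times its measured value $0.39(6)$. Second, Ref. [8] finds $\gamma/\nu=7/4$ and a double-logarithmic specific heat in two dimensions. With this static input, (19) gives $z_{E,\rm int}=7/4$, which excludes the smaller asymptotic value conjectured there.

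## 7. Conclusions and outlook

We have proved that the exponential autocorrelation times of the Wolff algorithm for the RIM are proportional to the susceptibility, up to bounded factors. Under ordinary static scaling this gives the exact exponents (19). Dilution thus raises the asymptotic Wolff exponent in three dimensions from the measured pure value of about $0.3$ to $\gamma/\nu\approx1.96$. At $p=0.8$ and $p=0.85$, dangling chains keep it at or very near this value even after the isolated groups of spins are discarded.

Theorem 1 also limits how slow the algorithm can ever be. Using $M$ as a test function shows that the Metropolis relaxation time is at least $\chi/2$ sweeps. For any ferromagnet (1), at any temperature, the Wolff relaxation time in sweeps is therefore at most $A$ times the Metropolis one.

Our arguments do not determine the Metropolis and Swendsen–Wang exponents, the Wolff exponent $z_{|M|,\rm int}$, or $z'$ at weak dilution, where $\zeta<\gamma/\nu$. It also remains open whether Theorem 1 holds with $A=1$.
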